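# Risk Aversion and Uniqueness in Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary payoffs in the Baron–Ferejohn game are known to be unique in two cases: under every agreement rule if players are risk neutral, and under one-person-one-vote quota rules if they are risk averse. This paper shows that the two results cannot be combined, and determines how far each extends. A class of concave utility functions guarantees uniqueness under every agreement rule if and only if its members have constant relative risk aversion and any two coefficients satisfy $2\gamma\le 1+\sqrt{\gamma'}$. A weighted majority rule without ties guarantees uniqueness for all concave utilities if and only if, apart from dummies, it can be represented by the weights $(1,\dots,1)$ or by $(2,\dots,2,1,1,1)$ with an even number of twos.

**Keywords:** Multilateral Bargaining; Risk Aversion; Weighted Voting; Uniqueness

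**JEL Classification Codes:** C72; C78; D72.

## 1 Introduction

Parliaments, coalition governments and shareholder meetings divide resources by vote, and their members seldom hold equal votes. The members also bear risk, since one who turns down today's offer may be left out of tomorrow's majority. The standard model of such settings is due to Baron and Ferejohn (1989). Its use for measuring power and comparing institutions depends on its stationary equilibria predicting a single payoff vector.

Two theorems support this use. Eraslan and McLennan (2013) prove uniqueness for arbitrary winning coalitions, assuming risk neutrality. Eraslan (2016) proves it for risk-averse players, assuming that any $q$ players can pass a proposal. To my knowledge, it has remained open whether uniqueness holds when risk aversion and a general rule are both present.

It does not. Example 1 has two equilibrium payoff vectors, although its six legislators are recognized with equal probability and share a discount factor. The only institutional asymmetry is that one of them has two votes. I then locate the boundary of uniqueness from both sides.

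On the side of preferences, Theorem 1 identifies all classes of utility functions for which the Eraslan–McLennan conclusion holds. Constant relative risk aversion (CRRA) is necessary. The coefficients may differ across players, up to a sharp bound.

On the side of institutions, Theorem 2 proves uniqueness for all concave utilities under a class of rules that includes bicameral voting. Theorem 3 classifies the weighted majority rules without ties: uniqueness can fail under all of them, except for two families.

The difficulty is that vote prices and coalition choices determine each other, and no closed form is available. None of the proofs solves for the equilibrium of a given game. The positive results use a degree argument or compare equilibria through threshold prices. The negative results specify the desired prices first and then recover primitives that support them.

**Link to the Literature.** Eraslan (2002) establishes uniqueness for quota rules with risk-neutral players who differ in patience and recognition probability. Harrington (1990) studies risk preferences under majority voting, Banks and Duggan (2000) prove existence for general concave utilities, and Snyder, Ting and Ansolabehere (2005) apply the risk-neutral model to weighted voting. Eraslan and Evdokimov (2019) survey the field.

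Multiplicity is known to arise when the surplus is stochastic (Eraslan and Merlo, 2002) or depends on the coalition. The closest recent work is Evdokimov (2026). With linear utility and coalition-dependent surplus, he gives examples of multiplicity and proves uniqueness for $M^\natural$-concave characteristic functions when no equilibrium involves delay. Here the surplus is fixed and utility is not transferable.

Two techniques are borrowed. Counting equilibria by their indices follows Kalandrakis (2006) and Eraslan and McLennan (2013), and is also Evdokimov's method. Summarizing a quota-rule equilibrium by two scalars appears in Kalandrakis (2015) and in Fu, Wu and Zhu (2024), whose scalars are a residual surplus and the price of the marginal vote. The proof of Theorem 2 uses one such marginal price for each seat. Matroids play a related role in congestion games (Fujishige et al., 2017).

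Section 2 describes the game, Section 3 gives the equilibrium conditions, and Section 4 states the results. Section 5 concludes. Appendix A contains the proofs, and Appendix B verifies the example.

## 2 Model Setup

### 2.1 The Bargaining Game

Players $N=\{1,\dots,n\}$ divide a dollar. In each period, player $i$ is recognized with probability $p_i>0$, where $\sum_ip_i=1$, and proposes a division. The proposal passes if he and his supporters form a coalition in $\mathcal W_i$. Otherwise play moves to the next period. A share $y$ received in period $t$ is worth $\delta_i^tu_i(y)$, where $\delta_i\in(0,1)$. Perpetual disagreement is worth zero.

**Assumption 1.** *Every utility function $u:[0,1]\to\mathbb R$ is continuous, strictly increasing and concave, with $u(0)=0$.*

An *equilibrium* is a stationary subgame perfect equilibrium in which each responder accepts offers worth more than his discounted continuation value and rejects offers worth less.

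### 2.2 Agreement Rules

As in Eraslan and McLennan (2013), an *agreement rule* gives each player $i$ a nonempty family $\mathcal W_i$ of coalitions containing him, closed under supersets. It is a *voting rule* if $\mathcal W_i=\{C\in\mathcal W:i\in C\}$ for a single family $\mathcal W$ of nonempty winning coalitions, closed under supersets. A voting rule is *weighted* if a coalition wins exactly when its total weight reaches a quota.

A member of a winning coalition is *pivotal* if the coalition loses without him. A *dummy* is never pivotal. I write $C+l-j$ for $(C\cup\{l\})\setminus\{j\}$, and $x(C)$ for $\sum_{i\in C}x_i$.

## 3 Equilibrium Existence and Characterization

If $v_i$ is player $i$'s equilibrium payoff, the *price* of his vote is $x_i=u_i^{-1}(\delta_iv_i)$. Prices and payoffs determine each other. His surplus and his share as proposer are
$$e_i=1-\min_{C\in\mathcal W_i}x(C),\qquad z_i=x_i+e_i .$$
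Call the minimizers his *cheapest* coalitions. Suppose each proposer uses a lottery over his cheapest coalitions. Let $m_i$ be the probability that another player proposes and includes $i$, and let $r_i=1-p_i-m_i$ be the probability that $i$ is excluded. Put $\kappa_i=1/\delta_i-1$ and $R_i(x,e)=u_i(x+e)/u_i(x)$.

**Lemma 1.** *An equilibrium exists, and every equilibrium has $x(N)<1$. A vector $x$ is an equilibrium price vector if and only if all $x_i$ and $e_i$ are positive and, for some lotteries over cheapest coalitions,*
$$1/\delta_i-m_i=p_iR_i(x_i,e_i)\quad\text{for all } i. \tag{1}$$

Equation (1) can also be written as $\kappa_i+r_i=p_i(R_i-1)$. By concavity, $R_i$ is strictly decreasing in $x$ and strictly increasing in $e$. Hence any two equilibria of one game satisfy
$$x_i'<x_i\ \text{ and }\ e_i'\ge e_i\quad\Longrightarrow\quad m_i'<m_i. \tag{2}$$

## 4 The Limits of Uniqueness

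### 4.1 How Uniqueness Can Fail

**Example 1.** Player $l$ has two votes. Player $h$ and four players of type $k$ have one vote each. Five of the seven votes are required. Everyone has $p_i=1/6$ and $\delta_i=120/121$. Measure shares in thousandths, and let the utility functions be piecewise linear through the origin and the points below, with the last piece extended:

- $u_l$: $(71,1980),\ (72,2000),\ (910,11979),\ (970,12020)$;
- $u_h$: $(40,3500),\ (62,3600),\ (880,7175),\ (960,7524)$;
- $u_k$: $(10,2700),\ (30,2720),\ (870,3536),\ (908,3537)$.

Both $(x_l,x_h,x_k)=(71,40,30)$ and $(72,62,10)$ are equilibrium prices.

The second equilibrium rests on a feedback loop. Player $h$ buys four type-$k$ votes, so a fall in their price enriches him and raises his own price. The pair consisting of $h$ and one type-$k$ player then becomes as expensive as $l$. Proposers sometimes buy $l$ in its place, and the lost demand sustains the low price of type $k$.

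### 4.2 Role of Risk Preferences

Under Assumption 1, a CRRA utility is a positive multiple of $y^{1-\gamma}$ with coefficient $\gamma\in[0,1)$.

**Theorem 1.** *For a set $\mathcal U$ of utility functions, the following are equivalent.*

*(a) Equilibrium payoffs are unique in every game whose players have utilities in $\mathcal U$.*

*(b) Every member of $\mathcal U$ is CRRA, and any two of the coefficients satisfy $2\gamma\le1+\sqrt{\gamma'}$.*

*Moreover, if $u$ is not CRRA, there is a weighted voting game with several equilibrium payoff vectors in which every player has utility $u$.*

Condition (b) holds for any common coefficient, so it includes risk neutrality. It also allows arbitrary coefficients in $[0,\frac12]$, or in $[\frac14,\frac34]$. In contrast, a common exponential or quadratic utility does not guarantee uniqueness.

CRRA matters because it makes $R_i$ homogeneous of degree zero. Without homogeneity, a change in the proposers' surplus moves different prices in different proportions, which can start the loop in Example 1. The bound on the coefficients limits how much a price change is amplified along a chain of players, each of whom can exclude the next.

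### 4.3 Role of the Voting Rule

Call a voting rule *robust* if equilibrium payoffs are unique for all recognition probabilities, discount factors and utility functions.

Partition the players into *seats*. A seat is either a single player or a *delegation* of two or more. A coalition *carries* a single seat if it contains that player, and carries a delegation if it contains at least two of its members. A *two-tier matroid rule* specifies a matroid of positive rank on the seats. A coalition wins if the seats it carries contain a basis.

**Theorem 2.** *Every two-tier matroid rule is robust.*

With single seats, uniform matroids give the quota rules. Direct sums give legislatures in which each of several disjoint chambers must meet its own quota. Veto players and dummies are covered as well.

The next result gives a general obstruction: an outsider who can replace two overlapping pairs.

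**Proposition 1.** *Suppose that a winning coalition $C$ has distinct pivotal members $h,j,k$, and that $C+l-h-j$ and $C+l-h-k$ both win for some $l\notin C$. Then the voting rule is not robust.*

A *weighted majority rule without ties* is one in which a coalition needs more than half of the total weight and no coalition has exactly half. Any legislature deciding by majority with an odd total number of votes has such a rule.

**Theorem 3.** *A weighted majority rule without ties is robust if and only if, after dummies are removed, it can be represented by the weights $(1,\dots,1)$ or by $(2,\dots,2,1,1,1)$ with an even number of twos.*

Thus $(2,2,1,1,1)$ is robust, because its three small parties act as one delegation. The four-party legislature $(2,1,1,1)$ is not.

## 5 Concluding Remarks

An application of the model can secure uniqueness by restricting preferences as in Theorem 1, or by restricting the rule as in Theorem 2. Concavity alone is not enough.

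Three limits of the results should be noted. The necessity of the bound $2\gamma\le1+\sqrt{\gamma'}$ is proved with proposer-dependent coalitions, so a weaker bound may suffice for voting rules. Outside the class in Theorem 3, I do not claim that Theorem 2 and Proposition 1 cover every voting rule. Finally, the general counterexamples use unequal discount factors, although Example 1 does not.

## Appendix A: Proofs

Auxiliary notation is local to each proof.

### Proof of Lemma 1

In an equilibrium, let $\bar s_i$ be player $i$'s expected share. Concavity gives $u_i(x_i)=\delta_iv_i\le\delta_iu_i(\bar s_i)\le u_i(\delta_i\bar s_i)$. Hence $x(N)<1$ and $e_i>0$.

Proposer $i$ can secure any share below $z_i$. No proposal that can pass gives him more than $z_i$, and rejection is worth $u_i(x_i)<u_i(z_i)$. He therefore obtains $z_i$ with probability one, paying exactly their prices to the other members of a cheapest coalition and nothing to anyone else. Thus $v_i=p_iu_i(z_i)+m_iu_i(x_i)>0$, which gives (1).

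Conversely, given a solution of (1), let proposers use the specified lotteries and let each $i$ accept exactly the offers of at least $x_i$. No one-shot deviation is profitable.

For existence, take $x\ge0$ with $x(N)\le1$ and lotteries over the families $\mathcal W_i$. Let $V_i$ be $i$'s expected utility when each proposer pays his partners their prices and keeps the rest. The new prices $u_i^{-1}(\delta_iV_i)$ sum to less than one, by the concavity bound above. Pair this continuous map with the correspondence of lotteries over cheapest coalitions. Kakutani's theorem gives a fixed point, which has positive prices and surpluses and solves (1). ∎

### Proof of Theorem 1

Suppose first that all utilities are CRRA. Write
$$\rho_i=1-\gamma_i,\qquad G_i(t)=(1+t)^{\rho_i}-1,\qquad \eta_i(t)=tG_i'(t)/G_i(t).$$
Rescale prices to $X=x/(1-x(N))$, and let $M_i(X)=\max_{C\in\mathcal W_i}X(N\setminus C)$. The rescaling is a bijection onto $\mathbb R^n_{++}$ that preserves cheapest coalitions. Equation (1) becomes
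$$\kappa_i+r_i=p_iG_i(t_i),\qquad t_i=E_i/X_i,\qquad E_i=1+M_i(X). \tag{3}$$

#### Part I: (b) implies (a)

**Step 1: A scalar inequality.** Let $c=\min\{1,2\min_i\rho_i\}$. Condition (b) gives $1-c\le\sqrt{\gamma_i}$, that is, $2c-\rho_i\ge c^2$. I claim that
$$\eta_i(t)\,\bigl(2c-G_i'(t)\bigr)\ge c^2\quad\text{for all }t>0. \tag{4}$$
This is immediate if $\rho_i=1$. Otherwise drop the subscript and put $w=(1+t)^{\rho-1}$ and $k=\rho/(1-\rho)$. Then $G'=\rho w$ and
$$\eta=\rho\,\frac{1-w^{k+1}}{1-w^k}=\frac{\int_w^1s^k\,ds}{\int_w^1s^{k-1}\,ds}.$$
If $\rho\ge\frac12$, then $\eta$ is the mean of a nondecreasing density on $[w,1]$, so $\eta\ge(1+w)/2$. If $\rho\le\frac12$, the inequality $w^{1-k}\le k+(1-k)w$ rearranges to $\eta\ge\rho+(1-\rho)w$. In both cases $\eta\ge\frac c2+(1-\frac c2)w$.

The product $\bigl(\frac c2+(1-\frac c2)w\bigr)(2c-\rho w)$ is concave in $w$, and it is at least $c^2$ at $w=0$ and at $w=1$. This proves (4).

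**Step 2: The total degree is one.** I use the degree for upper hemicontinuous correspondences with nonempty compact convex values (Cellina and Lasota, 1969). It is additive over disjoint domains and invariant under homotopies with no boundary zeros. It equals one for $Y\mapsto Y-X$ on a neighborhood of $X$. By a linear homotopy, it also equals one for any correspondence whose values $\varphi$ at boundary points $Y$ satisfy $\varphi\cdot(Y-X)>0$.

For $\lambda\in[0,1]$, let $\Phi^\lambda(X)$ consist of the vectors with coordinates
$$\kappa_i+\lambda r_i-p_iG_i\bigl((1+\lambda M_i(X))/X_i\bigr),$$
where $r$ ranges over the exclusion probabilities generated by lotteries over cheapest coalitions. The zeros of $\Phi^1$ are the equilibria.

At a zero of $\Phi^\lambda$, multiply coordinate $i$ by $X_i$ and sum. Since $G_i(t)\le t$ and $r\cdot X=\sum_ip_iM_i(X)$, we get $\sum_i\kappa_iX_i\le1$. Also $G_i(1/X_i)\le(\kappa_i+1)/p_i$. So all zeros lie in one compact subset of $\mathbb R^n_{++}$.

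Coordinate $i$ of $\Phi^0$ is a strictly increasing function of $X_i$ alone and has a zero. Hence $\Phi^0$ and $\Phi^1$ have degree one on a large box.

**Step 3: Every equilibrium has local degree one.** Let $X$ solve (3). Let $B_{ij}$ be the probability that proposer $i$ excludes $j$, so that $r=\sum_ip_iB_i$ and $B_i\cdot X=E_i-1$.

Take $Y=X+d$ near $X$ and $\varphi\in\Phi^1(Y)$, generated by exclusion probabilities $\tilde r$. Put $g_i=M_i(Y)-B_i\cdot Y$, so that $0\le g_i=O(|d|)$. Since $\tilde r\cdot Y=\sum_ip_iM_i(Y)$ and $\tilde r\cdot X\le r\cdot X$,
$$(\tilde r-r)\cdot d\ge\sum_ip_ig_i .$$
Moreover, $1+M_i(Y)=E_i+B_i\cdot d+g_i$. With $\zeta_i=d_i/X_i$, and with $G_i'$ and $\eta_i$ evaluated at $t_i$, a Taylor expansion gives
$$\varphi\cdot d\ge\sum_ig_i\bigl(p_i-O(|d|)\bigr)+Q-O(|d|^3),$$
where
$$Q=\sum_ip_iG_i'\zeta_i\Bigl(E_i\zeta_i-\sum_jB_{ij}X_j\zeta_j\Bigr).$$
The inequality $G_i'\zeta_i\zeta_j\le\frac c2\zeta_j^2+\frac1{2c}(G_i')^2\zeta_i^2$ yields
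$$Q\ge\sum_i\zeta_i^2\Bigl[p_iE_iG_i'-\frac{p_iE_i(G_i')^2}{2c}-\frac c2X_ir_i\Bigr].$$
By (3), $X_ir_i<X_i(\kappa_i+r_i)=p_iE_iG_i'/\eta_i$. Each bracket therefore strictly exceeds
$$\frac{p_iE_iG_i'}{2c\eta_i}\bigl[\eta_i(2c-G_i')-c^2\bigr],$$
which is nonnegative by (4). So $Q$ is positive definite, and $\varphi\cdot d>0$ for all small $d\ne0$.

Every zero is thus isolated and has degree one. The set of zeros is compact, hence finite, and additivity shows that there is exactly one.

#### Part II: CRRA is necessary

Let all players have utility $u$. Define $\ell=u/u'_+$ on $(0,1)$, where $u'_+$ is the right derivative. The function $\ell$ is strictly increasing and right-continuous. Put
$$H(x,e)=x\Bigl(\frac{\ell(x+e)}{\ell(x)}-1\Bigr)>0,\qquad \Omega=\{(x,e)\gg0:\ e+3x<1,\ R(x,e)>7\}.$$
For each $e\in(0,1)$, the section of $\Omega$ is an interval with left endpoint $0$, and its length is locally bounded away from zero. For $\theta>0$, the right derivative of $\log R(x(1+\theta t),e+t)$ at $t=0$ is
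$$\frac{1-\theta H(x,e)}{\ell(x+e)}. \tag{5}$$

**Step 1: If $H(x,e)=H(x/2,e)=H(x/3,e)$ throughout $\Omega$, then $u$ is CRRA.** The numbers $2^a3^b$ with $a,b\in\mathbb Z$ are dense in $\mathbb R_{++}$. By right-continuity, $H$ then equals some $H(e)$ on each section, so
$$\ell(x+e)=\frac{\ell(x)}x\,\bigl(x+H(e)\bigr).$$
Letting $x\downarrow0$ shows that $\ell(x)/x$ has a limit $\lambda=\ell(e)/H(e)>0$. With $\sigma(x)=\ell(x)/(\lambda x)$, we obtain
$$\ell(x+e)=\ell(x)+\sigma(x)\ell(e).$$
For small $x$, compute $\ell(2x+e)$ in one step and in two:
$$\ell(2x)+\sigma(2x)\ell(e)=\ell(x)(1+\sigma(x))+\sigma(x)^2\ell(e).$$
Since $\ell(e)$ varies with $e$, this gives $\sigma(2x)=\sigma(x)^2$ and $2\sigma(2x)=\sigma(x)(1+\sigma(x))$. Hence $\sigma(x)=1$ for small $x$. It follows that $\ell(y)-\lambda y$ is locally constant on $(0,1)$ and vanishes near zero. So $\ell(y)=\lambda y$, and $u$ is a multiple of $y^{1/\lambda}$.

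**Step 2: Target prices.** Suppose $u$ is not CRRA. By Step 1, there are $e$, $a_0$, $b$ and $(\alpha,\beta)\in\{(2,1),(3,1),(1,2),(1,3)\}$ such that
$$\alpha a_0=\beta b,\qquad(\beta b,e)\in\Omega,\qquad H(a_0,e)<H(b,e).$$
Choose $1/\theta$ just below $H(b,e)$. For small $t>0$, put $e'=e+t$, $a_0'=a_0(1+\theta t)$ and $b'=b(1+\theta t)$. By (5), we can arrange that
$$0<\frac{R(b,e)-R(b',e')}{\beta}<\min\Bigl\{1,\ \frac{R(a_0',e')-R(a_0,e)}{\alpha}\Bigr\}.$$

Form groups $\mathcal A,\mathcal B,\mathcal K$ with $\alpha+1$, $\beta+1$ and $K$ members. Their prices $(a,b,k)$ are defined by
$$\alpha a+k=\beta b,\qquad(\alpha+1)a+b+Kk=1-e .$$
Define $(a',b',k')$ by the primed equations. For small $t$ and large $K$, we have $0<k'<k$. As $K\to\infty$, we have $k\to0$, $a\to a_0$ and $a'\to a_0'$.

Let $\Delta_{\mathcal A},\Delta_{\mathcal B},\Delta_{\mathcal K}$ be the changes in $R$ from the unprimed to the primed values. Then $\Delta_{\mathcal K}\ge R(k,e')-R(k,e)\to\infty$. So for large $K$,
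$$\Delta_{\mathcal B}<0<\Delta_{\mathcal A},\Delta_{\mathcal K},\qquad \frac{\beta}{|\Delta_{\mathcal B}|}>\frac{\alpha}{\Delta_{\mathcal A}}+\frac1{\Delta_{\mathcal K}}.$$

**Step 3: Primitives.** Members of $\mathcal K$ have weight one. The weights in $\mathcal A$ and $\mathcal B$ are $(2,2\alpha+1)$ if $\beta=1$, and $(2\beta-1,2)$ if $\alpha=1$. A coalition wins if the weight it omits is at most that of $\beta$ members of $\mathcal B$.

For large $K$, at both price vectors, the most valuable sets that can be omitted are of two kinds:

1. $\beta$ members of $\mathcal B$;
2. $\alpha$ members of $\mathcal A$ and one member of $\mathcal K$.

Any proposer can use either kind without omitting himself. Everyone's surplus is therefore $e$ at the first price vector and $e'$ at the second.

Give the three groups total recognition probabilities $s\alpha/\Delta_{\mathcal A}$, $s\beta/|\Delta_{\mathcal B}|$ and $s/\Delta_{\mathcal K}$, shared equally within groups. Here $s$ is chosen to make them sum to one. Then $s<1$, and group $\mathcal B$ has probability above $\frac12$.

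At the first price vector, let all proposers omit a set of the first kind. At the second, let them omit a set of the second kind with probability $s$ and of the first kind otherwise. Omitted members are drawn uniformly among those other than the proposer.

Define $\kappa_i$ by (1) at the first price vector. It is positive in $\mathcal A$ and $\mathcal K$, where $r_i=0$. In $\mathcal B$ it is positive because $R(b,e)>7$ gives $(\beta+1)\kappa_i>\frac12\cdot6-\beta\ge0$. By the choice of probabilities, each $r_i$ changes by $p_i$ times the change in $R_i$. So (1) holds at the second price vector too, and $b'\neq b$.

#### Part III: The bound is necessary

Suppose two coefficients violate (b). Their exponents $\rho_0,\rho_1$ satisfy $2\rho_0<1-\sqrt{1-\rho_1}$. Choose $\rho<\rho_1$ with $2\rho_0<1-\sqrt{1-\rho}$. Put $\lambda=1+\sqrt{1-\rho}$, $f_a=\rho^{-a}$ and $\zeta_a=\lambda^a$. Since
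$$(\lambda-1)\sum_{s\ge1}(\rho/\lambda^2)^s=\tfrac12\bigl(1-\sqrt{1-\rho}\bigr)>\rho_0,$$
some $T$ satisfies
$$\sum_{a<T}f_a\zeta_a(\zeta_a-\zeta_{a+1})+\rho_0f_T\zeta_T^2<0. \tag{6}$$

**Step 1: Layers.** There are $T$ layers, each of $K$ players. A member of layer $a<T$ has exponent $\rho_1$ and needs the support of everyone except any $k_a$ members of layer $a+1$. A member of layer $T$ has exponent $\rho_0$ and needs everyone.

For target prices $X_a$ in (3), we have $E_T=1$ and $E_a=1+k_aX_{a+1}$. Let $b_a=1-1/E_a$. Choose $X_T$ small. Then, working backwards, choose each $k_a$ large and each $X_a$ much larger than $E_a$.

Evaluated at $t_a$, the elasticity $\eta_T$ is then close to $\rho_0$. For $a<T$, both $\eta_a$ and $b_a$ are close to one, and $t_a/G_a(t_a)<1/\rho$. Define an invertible triangular matrix $J$ by
$$(J\xi)_a=f_a\eta_a(b_a\xi_{a+1}-\xi_a),$$
recalling that $b_T=0$. By (6), we can ensure $\zeta\cdot J\zeta>0$. The vectors $y$ with $y\cdot J^{-1}y>0$ therefore form a nonempty open cone. It contains a vector with $y_a=l_aX_a$ for integers $l_a$. Take $K\ge\max_a\{k_a,|l_a|\}$.

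**Step 2: Two further players.** Add a player $o$ who needs everyone's support. Choose his target price $X_o>0$ and $l_o\in\{-1,0,1\}$ so that $\sum_al_aX_a+l_oX_o=0$.

Add also an arbiter with two options. Under the first, he omits any $l_a$ members of each layer with $l_a>0$, and also $o$ if $l_o=1$. Under the second, he omits any $|l_a|$ members of each layer with $l_a<0$, and also $o$ if $l_o=-1$. He uses the first option with probability $s$. All choices within layers are uniform. Both new players have exponent $\rho_1$.

Give each member of layer $a$ the recognition probability $p_a=\theta f_a/(KX_aG_a(t_a))$. Give the arbiter probability $\varepsilon$, and $o$ the remainder. Layer $a$ excludes a given member of layer $a+1$ with probability $p_ak_a$, and
$$KX_{a+1}p_ak_a<\theta f_a\frac{t_a}{G_a(t_a)}<\theta f_{a+1}=KX_{a+1}\,p_{a+1}G_{a+1}(t_{a+1}).$$
So for small $\theta$, and then small $\varepsilon$, there are positive $\kappa_a$ and $\kappa_o$ for which the target prices solve (3) at $s=\frac12$. The arbiter's discount factor is arbitrary. His own equation determines his price, which affects no other equation.

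**Step 3: A second equilibrium.** For each $s\in[0,1]$, solving (3) backwards from layer $T$ gives smooth prices $X(s)$. Let
$$V(s)=\sum_al_aX_a(s)+l_oX_o(s)$$
be the arbiter's gain from his first option. There is an equilibrium at $s$ if $V(s)=0$, or if $s=1$ and $V(1)\ge0$. By construction, $V(\frac12)=0$.

Let $\xi_a$ be the derivative of $\log X_a(s)$ at $s=\frac12$. Since $dr_a/ds=\varepsilon l_a/K$, differentiating (3) gives $\theta J\xi=\varepsilon y$. Hence
$$V'(\tfrac12)=\varepsilon\Bigl[\frac{y\cdot J^{-1}y}{\theta}-\frac{l_o^2X_o}{p_ot_oG_o'(t_o)}\Bigr],$$
which is positive for small $\theta$. By the intermediate value theorem, there is another equilibrium with $s>\frac12$. Its price differs in the last layer with $l_a\ne0$. ∎

### Proof of Theorem 2

**Step 1: Threshold prices.** Fix an equilibrium. The price $y_s$ of a seat is its player's price, or the sum of the two lowest prices in a delegation. Let $F_t$ be the matroid closure of $\{s:y_s\le t\}$, and let
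$$\tau_s=\min\{t\ge0:s\in F_t\}\le y_s .$$
Call a basis *tight* if it contains $\operatorname{rk}F_t$ elements of $F_t$ for every $t$. By the greedy algorithm, cheapest bases are tight and have $y_s=\tau_s$ on all their seats. Their cost is $W=\int_0^\infty(\operatorname{rk}F_\infty-\operatorname{rk}F_t)\,dt$, where $F_\infty$ is the set of all seats. Put $L=1-W$.

Lowering the price of a non-loop seat $s$ to $\tau_s$ changes no $F_t$ and places $s$ in some cheapest basis. So a cheapest completion of $s$ to a basis costs $W-\tau_s$, is tight, and has $y=\tau$ on its other seats.

Let $c_i<y_s$ be what player $i$ must pay to carry his own seat $s$. It is zero for a single seat and the lowest price of a fellow delegate otherwise. A basis avoiding $s$ costs at least $W$, and the cheapest costs exactly $W$ if $\tau_s<y_s$. Hence
$$z_i=L+(\tau_s-c_i)^+,\qquad e_i\le L. \tag{7}$$
He uses his own seat if $c_i<\tau_s$ and does not if $c_i>\tau_s$. Every proposal pays for a tight basis, and buys a seat other than the proposer's only if $y_s=\tau_s$. Let $Q_s$ be the probability that this basis contains $s$.

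In any matroid, suppose bases $B,B'$ satisfy $|B\cap F|=\operatorname{rk}F$ and $|B'\cap F'|=\operatorname{rk}F'$. With $A=F'\setminus F$, submodularity gives
$$|B\cap A|\le\operatorname{rk}(F\cup F')-\operatorname{rk}F\le\operatorname{rk}F'-\operatorname{rk}(F\cap F')\le|B'\cap A|. \tag{8}$$

**Step 2: Reduction to one seat.** Take two equilibria, labeled so that $L'\ge L$. The remaining steps prove two statements for every seat $s$.

(i) If $\tau_s'<\tau_s$, then $Q_s'\le Q_s$, with strict inequality if $y_s'=\tau_s'$.

(ii) If $L'=L$ and $\tau_s'=\tau_s$, the members of $s$ have the same prices in both equilibria.

These imply the theorem. Suppose $A=F_t'\setminus F_t$ is nonempty for some $t$. By (8), $Q(A)\le Q'(A)$. Every seat in $A$ has $\tau_s'<\tau_s$. Also, $F_t'$ is spanned by seats with $y_s'=\tau_s'$, and one of them lies outside the closed set $F_t$. So (i) gives $Q'(A)<Q(A)$, a contradiction.

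Therefore $F_t'\subseteq F_t$ for all $t$. This gives $W'\ge W$, so $L'=L$. By symmetry $\tau'=\tau$, and (ii) gives $x'=x$. From now on I drop the subscript $s$.

**Step 3: Single seats.** In (i), the seat is not a loop and $Q=p_i+m_i$. If $y'>\tau'$, then $m_i'=0$. If $y'=\tau'$, then $x_i'<x_i$ and $e_i'=L'\ge e_i$, so $m_i'<m_i$ by (2).

In (ii), $z_i'=z_i$. If $x_i'<x_i$, then $m_i>0$ by (2), so $x_i=\tau\le x_i'$, a contradiction. The reverse inequality is excluded symmetrically.

**Step 4: A delegation priced at its threshold.** Let $D$ be a delegation, $P=p(D)$, and let $o$ be the probability that an outside proposer buys the seat. Let $\xi_j$ be the smaller of $x_j$ and the second-lowest price in $D$. If $y=\tau$, all delegates use the seat, $Q=P+o$, and $z_j=L+\xi_j$. If $y>\tau$, then $o=0$ and $Q\le P$.

*Fact 1. If $y'=\tau'$ and $o'\ge o$, then $\xi'\ge\xi$, and so $y'\ge y$.*

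Suppose that $A=\{j:\xi_j'\le t<\xi_j\}$ is nonempty for some $t$. The vectors $\xi,\xi'$ are the thresholds of the rank-two uniform matroid on $D$, and every pair used to carry the seat is tight in that matroid. In the unprimed equilibrium, count a delegate who does not use the seat as if he bought his cheapest partner. This can only raise $m$. If $\nu=\operatorname{rk}(F\cup F')-\operatorname{rk}F$ is the corresponding quantity in (8), then
$$m(A)+p(A)\le(P+o)\nu\le(P+o')\nu\le m'(A)+p(A).$$
Now take $j\in A$. If $x_j'>\xi_j'$, then $m_j'=0$. If $x_j'=\xi_j'$, then $x_j'<x_j$ and $e_j'=L'\ge e_j$, so $m_j'<m_j$. The second case occurs for some $j\in A$, by the spanning argument in Step 2. Thus $m'(A)<m(A)$, a contradiction.

**Step 5: A delegation priced above its threshold.** Suppose that $y>\tau$, $y'>\tau'$ and $\varepsilon=\tau-\tau'\ge0$. Put $\lambda=L'-L$ and $b_j=(\tau-x_j)^+$. Only delegates buy votes in $D$, and $z_i=L+\max_{j\in D-i}b_j$. A delegate buys only a maximizer $j$ with $x_j\le\tau$, and he surely buys one if the maximum is positive.

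*Fact 2. We have $b'\le b$ and $z_i'-z_i\ge-\varepsilon$ for all $i\in D$. If $\lambda=\varepsilon=0$, then $b'=b$.*

Let $\alpha=\max_j(b_j-b_j')^+$ and $\beta=\max_j(b_j'-b_j)^+$. Then
$$\lambda-\alpha\le z_i'-z_i\le\lambda+\beta .$$
Suppose $\beta>0$, and let $J$ be the set of delegates with $b_j'-b_j=\beta$. They satisfy $x_j'-x_j\le-\varepsilon-\beta$. A proposer who ever buys from $J$ in the unprimed equilibrium surely does so in the primed one. So $m_j'\ge m_j$ for some $j\in J$. By (2), $e_j'<e_j$, and hence $z_j'-z_j<-\varepsilon-\beta$. Therefore $\alpha>\lambda+\varepsilon+\beta$.

Suppose $\alpha>\varepsilon$. The delegates with $b_j-b_j'=\alpha$ satisfy $x_j'-x_j\ge\alpha-\varepsilon>0$. The same argument, with the equilibria exchanged, gives one of them with $z_j'-z_j>\alpha-\varepsilon$. Therefore $\alpha<\lambda+\varepsilon+\beta$.

Together these imply $\beta=0$ and $\alpha\le\lambda+\varepsilon$, which proves Fact 2.

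**Step 6: Statements (i) and (ii) for delegations.** For (i), suppose first that $y'=\tau'$. Then $y'<y$, so Fact 1 forces $o'<o$. Hence $y=\tau$ and $Q'<Q$. If $y'>\tau'$ and $y=\tau$, then $Q'\le P\le Q$.

In the remaining case, both prices exceed their thresholds. Let $Z=\{j\in D:x_j\ge\tau\}$, and let $I$ be the set of delegates all of whose fellow delegates lie in $Z$. Then
$$Q=P-p(I)+m(Z),\qquad Q'\le P-p(I)+m'(Z).$$
If $j\in Z$ has $m_j'>0$, Fact 2 gives $x_j'=\tau'\le x_j-\varepsilon$ and $e_j'\ge e_j$. So $m_j'<m_j$ by (2). Thus $m'(Z)\le m(Z)$ and $Q'\le Q$.

For (ii), suppose first that $y$ or $y'$ equals $\tau$. Label the equilibria so that $y'=\tau$ and $o'\ge o$. Fact 1 gives $\xi'\ge\xi$ and $y'\ge y\ge\tau$. So $y'=y$, which forces $\xi'=\xi$. If instead both $y$ and $y'$ exceed $\tau$, Fact 2 gives $b'=b$.

In either case $z'=z$. If $x_j'<x_j$, then $m_j>0$ by (2). This implies $x_j=\xi_j\le x_j'$ in the first case and $x_j=\tau-b_j\le x_j'$ in the second, a contradiction. By symmetry, $x'=x$ on $D$. ∎

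### A Construction for Proposition 1 and Theorem 3

**Lemma 2.** *Fix a voting rule, distinct players $h,j,k$, distinct players $i_1,i_2\ne h$, and coalitions $C_1,D_1,C_2,D_2$. Put $v^a=\mathbf 1_{D_a}-\mathbf 1_{C_a}$ and $T=\{x:v^1\cdot x=v^2\cdot x=0\}$. Suppose that:*

1. *the $(h,j,k)$ coordinates of $v^1$ are $(-1,-1,0)$, and those of $v^2$ are $(-1,0,-1)$ or $(0,1,-1)$;*
2. *on a nonempty relatively open subset of $T\cap\mathbb R^n_{++}$, both $C_a$ and $D_a$ are cheapest for $i_a$ ($a=1,2$), and every cheapest coalition for $h$ contains $j$ and $k$.*

*Then the rule is not robust.*

*Proof.* Choose $\xi$ in that subset such that every player's cheapest coalitions are constant near $\xi$ within $T$. This excludes only finitely many proper subspaces of $T$. Fix a cheapest coalition $S_i$ for each $i$, with $S_{i_a}=C_a$.

Let $p_i=\pi$ for $i\ne h$, where $\pi$ is so small that $p_h>\frac23$ and $3\pi n^2/p_h<\frac1{10}$. Let $m$ be the inclusion probabilities generated by the coalitions $S_i$. Set $\bar R_h=\frac32$, $\bar R_j=\bar R_k=n$, and $\bar R_i=2/\pi$ for all other players. Define
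$$1/\delta_i=m_i+p_i\bar R_i .$$
These numbers exceed one. For $j$ and $k$, this follows from $m_j,m_k\ge p_h=1-(n-1)\pi$.

The first equilibrium will have prices $x=\varepsilon\xi$ and coalitions $S_i$. The second will have prices $x+td$, with $i_1$ moving probability $2n^2t$ to $D_1$ and $i_2$ moving probability $n^2t$ to $D_2$. The inclusion probabilities then change by $t\mu$, where $\mu=\pi n^2(2v^1+v^2)$. The share $z_i$ changes by $t\zeta_i$, where $\zeta_i=-d(S_i-i)$.

Define $d\in T$ by $d_h=1$ and, for $i\notin\{h,j,k\}$,
$$d_i=\begin{cases}\eta\operatorname{sign}\mu_i,&\mu_i\ne0,\\ \eta\,\zeta_i,&\mu_i=0.\end{cases}$$
At $\eta=0$, this linear system has the unique solution $(d_h,d_j,d_k)=(1,-1,-1)$ with all other coordinates zero. For small $\eta>0$ it has a nearby solution, with all $|\zeta_i|<4$ and with $\zeta_h$ close to $2$.

Let $B_h=0.45$ and $B_i=\frac14$ otherwise, so that $0<B_i<\bar R_i-1$. For small $\eta$, every player with $d_i\ne0$ satisfies
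$$\frac{B_i\zeta_i+\mu_i/p_i}{d_i}>\bar R_i(\bar R_i-1). \tag{9}$$
For $h$, the limit of the left side as $\eta\to0$ is at least $0.8>0.75$. For $j$ and $k$, it is at least $n^2-1>n(n-1)$. For the other players, the left side is at least $1/(4\eta)$.

If $d_i\neq0$, define
$$A_i=\frac{B_i\zeta_i+\mu_i/p_i}{d_i(\bar R_i-t\mu_i/p_i)}.$$
If $d_i=0$, then $\mu_i=\zeta_i=0$, and we take $A_i=\bar R_i$. As $\varepsilon\to0$, we have $x_i\to0$ and $e_i\to1$. By (9), for small $\varepsilon$ and then small $t>0$,
$$B_i<(\bar R_i-1)/e_i<A_i<1/x_i .$$
For large $K$, the function
$$u_i(y)=\min\{Ky,\ 1+A_i(y-x_i),\ \bar R_i+B_i(y-z_i)\}$$
therefore satisfies Assumption 1. For small $t$, its second piece applies at $x_i$ and $x_i+td_i$, and its third piece applies at $z_i$ and $z_i+t\zeta_i$.

Equation (1) holds at $x$ by the definition of $\delta_i$. At $x+td$ it reads
$$\bar R_i+tB_i\zeta_i=(\bar R_i-t\mu_i/p_i)(1+tA_id_i),$$
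which holds by the definition of $A_i$. The two equilibria give $h$ different prices. ∎

### Proof of Proposition 1

Let $I=C-h-j-k$. Give the members of $I$ positive prices with distinct subset sums and total below $\frac1{10}$. Give $h$ price $2$, give $l$ price $3$, and give every player outside $C+l$ price $10$.

Define three coalitions, each the cheapest winning coalition of the stated form as $I'$ ranges over subsets of $I$:
$$C^*=\{h,j,k\}\cup I',\qquad D_1=\{l,k\}\cup I',\qquad D_2=\{l,j\}\cup I'.$$
They exist by hypothesis and do not depend on the prices of $j$ and $k$. Choose those two prices so that the three coalitions cost the same. Both prices lie within $\frac1{10}$ of $1$, and the common cost is below $4.3$.

Any winning subset of $C$ contains $h,j,k$. Any coalition containing $\{l,h\}$, $\{l,j,k\}$ or a player outside $C+l$ costs more than $4.8$. So the cheapest coalitions are $C^*$ for $h$; $C^*$ and $D_1$ for $k$; and $C^*$ and $D_2$ for $j$. All other comparisons are strict. Lemma 2 applies with $i_1=k$, $i_2=j$ and $C_1=C_2=C^*$. ∎

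### Proof of Theorem 3

Both listed rules are majority rules on an odd number of seats, with at most one three-member delegation. Treating dummies as loops, they are robust by Theorem 2.

Conversely, consider a robust rule. Set the dummies aside; the original weights still define the majority rule on the remaining players. Exactly one of any two complementary coalitions wins. One remaining player is a dictator and two are impossible, so suppose at least three remain. Let $a,b,c$ be the three lightest, in decreasing order of weight, and let $Z$ be the rest.

**Step 1: Swaps.** Call a partition $(U,V)$ of the players other than $c$ *balanced* if both $U+c$ and $V+c$ win. One exists because $c$ is not a dummy. Since $c$ is lightest, all members of $U+c$ are pivotal in it.

Suppose $l\in V$ is at least as heavy as $j\in U$, and $U$ has another member $k$ no heavier than $j$. Then swapping $l$ and $j$ preserves balance. Otherwise $U-j+l$ would win, and so would $U-k+l$. Proposition 1 would then apply to $C=U+c$ with $h=c$.

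**Step 2: Sizes.** Take a balanced partition with $b\in U$. The set $V$ is nonempty, since $c$ is not a dictator. If $a\in U$, swap him with a member of $V$. So we may assume $b\in U$ and $a\in V$.

By Step 1, members of $Z$ on opposite sides can now be swapped freely. With $q=|U\cap Z|$, the partition $(S+b,\ (Z\setminus S)+a)$ is therefore balanced for every $q$-element set $S\subseteq Z$.

If $q>|Z|-q$, some losing coalition $S+b$ weighs at least as much as a winning coalition $S'+a+c$, where $S'\subsetneq S$ has $|Z|-q$ members. This is impossible, and so is $q<|Z|-q$ by the symmetric argument. Hence $|Z|=2q$.

Any $q$ members of $Z$ thus win with two of $a,b,c$, and lose with only one of them. Consequently $q+1$ members of $Z$ win with any further player. The rule is determined once we know which $(q+1)$-element subsets of $Z$ win. If none does, it has weights $(1,\dots,1)$. If all do, it has weights $(2,\dots,2,1,1,1)$ with $2q$ twos.

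**Step 3: No intermediate case.** Suppose some of these subsets win and some lose. Then there are a nonempty $q$-element set $S\subseteq Z$ and players $j,l\in Z\setminus S$ such that $S+l$ wins and $S+j$ loses.

Pick $k\in S$ and let $h=c$. Give price $3$ to $l$, price $2$ to $j$ and $k$, and price $1$ to $c$ and to the members of $S-k$. Give all other players, including dummies, a price above the total price of $Y=S+j+l+c$. Let $C=S+j+c$.

A winning proper subset of $Y$ omits either one player, or $c$ and one other player. The cheapest coalitions are therefore as follows.

- For $h=c$, the only one is $C$.
- For $k$, they are $C$ and $S+l$, each of which omits players worth $3$ from $Y$.
- Proposer $b$ needs exactly $q+1$ members of $Y$, and any $q+1$ suffice. His cheapest coalitions are $C+b-j$ and $C+b-k$.

All other comparisons are strict. Lemma 2 applies with $i_1=k$, $(C_1,D_1)=(C,S+l)$, $i_2=b$ and $(C_2,D_2)=(C+b-j,\ C+b-k)$. This contradicts robustness. ∎

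## Appendix B: Derivation for Example 1

The successive slopes, rounded, are $(27.9,\ 20,\ 11.9,\ 0.68)$ for $u_l$, $(87.5,\ 4.545,\ 4.370,\ 4.363)$ for $u_h$, and $(270,\ 1,\ 0.971,\ 0.026)$ for $u_k$. So Assumption 1 holds. Equation (1) reads
$$u_i(z_i)/u_i(x_i)=6.05-6m_i .$$

At both price vectors, $h$ buys the four type-$k$ players, and $l$ buys three of them at random. A type-$k$ proposer can buy either $h$ and the other three type-$k$ players, or $l$ and two of them.

At the first price vector these options cost $130$ and $131$, so he takes the first. At the second both cost $92$. He then takes the second option with probability $0.01$, choosing the two partners at random. The resulting values are as follows.

| Equilibrium | Player | $x_i$ | $z_i$ | $6m_i$ | $u_i(z_i)/u_i(x_i)$ |
|---|---|---|---|---|---|
| First | $l$ | 71 | 910 | 0 | $11979/1980=6.05$ |
| First | $h$ | 40 | 880 | 4 | $7175/3500=2.05$ |
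| First | $k$ | 30 | 870 | 4.75 | $3536/2720=1.30$ |
| Second | $l$ | 72 | 970 | 0.04 | $12020/2000=6.01$ |
| Second | $h$ | 62 | 960 | 3.96 | $7524/3600=2.09$ |
| Second | $k$ | 10 | 908 | 4.74 | $3537/2700=1.31$ |

In every row the last two columns sum to $6.05$. By Lemma 1, both price vectors are equilibria.
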